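# Model inclusion for acyclic Lyapunov models via trek graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knowing which graphical models are nested is key to comparing graphs and to searching among them. For Bayesian networks, inclusion is described by Meek's conjecture, proved by Chickering. For graphical continuous Lyapunov models, which describe linear diffusions in equilibrium, only equality of models has been characterized. We give a necessary and sufficient graphical condition, checkable in polynomial time, for one acyclic Lyapunov model to contain another. We obtain it by determining the generic support of the triangular drift matrix under every ordering of the variables. As consequences, the analogue of Meek's conjecture fails on four or more vertices and the inclusion poset is not graded, although the analogue holds when the smaller graph has a single source. Finally, we give an algorithm that recovers the equivalence class of a graph with $n$ vertices and in-degree at most $q$ from a generic covariance matrix in $n^{q+O(1)}$ operations.

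## 1 Introduction

Directed graphs are used to describe two kinds of data-generating mechanisms: *static* and *dynamic*. In the former, each variable is a noisy function of its parents, which leads to Bayesian networks. In the latter, the parents of a variable drive its rate of change, and each observation is a snapshot of the system in equilibrium. With linear drift and Gaussian noise, this leads to *graphical continuous Lyapunov models* (Fitch, 2019; Varando and Hansen, 2020).

In either setting, the models are partially ordered by inclusion, and structure learning depends on understanding this order. One Bayesian network model is contained in another exactly when the two directed acyclic graphs (DAGs) are linked by edge additions and covered edge reversals. This was conjectured by Meek (1997) and proved by Chickering (2002), and it underlies the consistency of greedy equivalence search.

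The inclusion problem for Lyapunov models has remained unresolved, and it is difficult for two reasons. First, their conditional independences all follow from marginal independences (Boege et al., 2025), so the tools used for Bayesian networks do not apply. Second, their defining equations are large determinants, whose vanishing on a submodel can depend on cancellations.

### 1.1 Related work

Earlier work falls into two categories: *identifiability* and *estimation*.

Dettling et al. (2023) showed that, given the graph and the noise, the drift matrix is identifiable whenever the graph has no 2-cycle. Améndola et al. (2025), the work closest to ours, described each such model by one equation per missing edge. For uncorrelated noise, they gave two characterizations of when two DAGs define the *same* model. The first compares skeletons and induced subgraphs on four vertices. The second uses reversals of so-called super-covered edges. Recke and Hansen (2026) study identifiability from higher-order cumulants under non-Gaussian noise.

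Estimation has mainly relied on $\ell_1$-penalization (Fitch, 2019; Varando and Hansen, 2020). The support recovery guarantee of Dettling, Drton and Kolar (2024) requires an irrepresentability condition, which need not hold generically.

One might expect edge additions and super-covered reversals to generate all inclusions. The next example shows otherwise.

**Example 1.** Let $\mathcal G$ have the edges $1\to2\leftarrow3$ and $1\to4$. Take unit edge weights, diagonal drift entries $-1$ and volatility $2I$. The resulting equilibrium covariance $\Sigma$ is also produced by the drift matrix $L$, where

$$
\Sigma=\frac12\begin{pmatrix}2&1&0&1\\1&4&1&1\\0&1&2&0\\1&1&0&3\end{pmatrix},\qquad
L=\frac17\begin{pmatrix}-7&0&0&0\\6&-5&0&0\\-2&4&-9&0\\7&0&-1&-7\end{pmatrix}.
$$

We will see that $L_{42}=0$ for all parameter values. Hence the model of $\mathcal G$ lies in that of $\mathcal H$, the complete DAG on $1<2<3<4$ with $2\to4$ removed. The two graphs have three and five edges, yet no DAG model lies strictly between theirs.

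### 1.2 Main contributions and organization of the paper

This paper makes the following contributions for DAGs with uncorrelated noise.

1. For every ordering of the vertices, we determine which entries of the triangular drift matrix vanish on the model (Theorem 1). This gives a complete polynomial-time criterion for inclusion (Corollary 1).
2. We show that neighboring models in the inclusion poset can differ by $n-2$ edges. Hence the poset is not graded and the analogue of Meek's conjecture is false (Theorem 2).
3. We prove that analogue when the smaller DAG has a single source (Theorem 3).
4. We give a consistent structure learning algorithm that runs in polynomial time for bounded in-degree and needs only generic parameters (Theorem 4).

Section 2 introduces the background. Section 3 presents the criterion, which we apply to the poset in Section 4 and to structure learning in Section 5. Section 6 concludes. All proofs are in the appendices.

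## 2 Background

### 2.1 Notation

All graphs have a vertex set $\mathrm V$ of size $n$. Once a total order $<$ is fixed, we identify $\mathrm V$ with $[n]=\{1,\dots,n\}$. We write $e_v$ for a standard basis vector and $z(v)$ for a coordinate of a vector $z$. Submatrices are denoted by $\Sigma_{\mathrm I,\mathrm J}$ and $\Sigma_{\mathrm I}:=\Sigma_{\mathrm I,\mathrm I}$. A symmetric matrix is *supported on* an undirected graph if its off-diagonal entries vanish outside the edges.

### 2.2 Graphs and related concepts

Let $\mathcal G$ be a DAG. Every vertex is its own ancestor and descendant. A set is *ancestral* if it contains the parents of its members. A *trek* is a path $u\leftarrow\cdots\leftarrow w\to\cdots\to v$ without repeated vertices, whose *top* $w$ may be an endpoint.

The *trek graph* $\mathcal B$ joins two distinct vertices when they have a common ancestor, or equivalently a trek between them. The vertices of a trek are pairwise adjacent in $\mathcal B$. We will often use the following property:

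$$
\text{if } y\to x,\text{ then every vertex equal or }\mathcal B\text{-adjacent to } y \text{ is equal or }\mathcal B\text{-adjacent to } x. \tag{1}
$$

Fix an order, not necessarily topological. An edge $y\to x$ is *backward* if $x<y$. Let $\mathrm T(a)$ be the connected component of $a$ in the subgraph of $\mathcal B$ induced by $[a]$. These sets are the subtrees of the elimination tree in sparse matrix theory (Liu, 1990). An *$a$-path* in an undirected graph is a path whose interior vertices are all smaller than $a$. A single vertex counts as a path.

### 2.3 Lyapunov models associated with DAGs

Fix a diagonal matrix $C\succ0$. Let $\mathbb R^{\mathcal G}$ consist of the matrices $M$ with $M_{vu}=0$ whenever $u\ne v$ and $u\to v$ is not an edge. The model of $\mathcal G$ is

$$
\mathcal M(\mathcal G):=\{\Sigma\succ0:\ M\Sigma+\Sigma M^{\mathsf T}+C=0\text{ for some }M\in\mathbb R^{\mathcal G}\}. \tag{2}
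$$

By Lyapunov's theorem, such an $M$ is stable, and every stable $M$ determines a unique $\Sigma\succ0$. This matrix is $\int_0^\infty e^{tM}Ce^{tM^{\mathsf T}}dt$ and is rational in $M$. The integral shows that $\Sigma$ is supported on $\mathcal B$, and that it is positive on every edge of $\mathcal B$ when all edge weights are positive.

Two DAGs are *equivalent* if their models coincide. An edge $u\to v$ is *super-covered* if:

- $\operatorname{Pa}(v)=\operatorname{Pa}(u)\cup\{u\}$ and $\operatorname{Ch}(u)=\operatorname{Ch}(v)\cup\{v\}$;
- every parent of $v$ is a parent of every child of $u$;
- every other vertex is either adjacent in $\mathcal G$ to both $u$ and $v$, or has a trek to neither.

Améndola et al. (2025) proved that two DAGs are equivalent if and only if they are linked by reversals of super-covered edges.

## 3 Model inclusion via trek graphs

### 3.1 The triangular drift matrix

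Fix an order and $\Sigma\succ0$. Let $P_a$ be the inverse of $\Sigma_{[a]}$ padded with zeros, with $P_0=0$. For $v\ge a$, define

$$
r_a^v:=e_v-P_{a-1}\Sigma e_v,\qquad \kappa_a:=r_a^a,\qquad \nu_a:=\kappa_a^{\mathsf T}\Sigma\kappa_a .
$$

Thus $r_a^v$ gives the residual from regressing variable $v$ on the variables before $a$.

**Lemma 1 (Triangularization).** *For any $n\times n$ matrix $M$, let*

$$
\Delta(M,\Sigma):=\sum_{x<y}M_{xy}\sum_{a=x}^{y-1}\frac{\kappa_a(x)}{\nu_a}\,\Sigma\big\{r_a^y\kappa_a^{\mathsf T}-\kappa_a(r_a^y)^{\mathsf T}\big\}. \tag{3}
$$

*Then $M+\Delta(M,\Sigma)$ is the unique lower triangular matrix $N$ with $N\Sigma+\Sigma N^{\mathsf T}=M\Sigma+\Sigma M^{\mathsf T}$.*

Taking $M=-C\Sigma^{-1}/2$ recovers the fact that the equation in (2) has a unique lower triangular solution $L(\Sigma)$ (Dettling et al., 2023). If $<$ is topological for a DAG $\mathcal H$, then $\Sigma\in\mathcal M(\mathcal H)$ if and only if $L(\Sigma)\in\mathbb R^{\mathcal H}$. Inclusion therefore reduces to finding the entries of $L$ that vanish on $\mathcal M(\mathcal G)$.

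### 3.2 Forced pairs

**Definition 1 (Forced pair).** Given $\mathcal G$ and an order, a pair $k<j$ is *forced* if at least one of the following holds.

- **(F0)** $k\to j$ is an edge of $\mathcal G$.
- **(F1)** $k\in\mathrm T(j)$, and some $y\ge j$ has a child in $\mathrm T(j)$.
- **(F2)** $k$ has a child in $\mathrm T(k)$, and $j$ has a $\mathcal B$-neighbor in $\mathrm T(k)$.
- **(F3)** There are $a,y$ with $k\le a<y<j$ such that $y$ has a child in $\mathrm T(a)$, and $\mathcal B$ contains two vertex-disjoint $a$-paths from $\{j,k\}$ to $\{a,y\}$.

Let $\mathcal G^{<}$ be the DAG with an edge $k\to j$ for each forced pair.

**Theorem 1 (Generic support).** *For $k<j$, the entry $L(\Sigma)_{jk}$ vanishes for all $\Sigma\in\mathcal M(\mathcal G)$ if and only if the pair $k<j$ is not forced.*

Thus $\mathcal G^<$ is the counterpart of the minimal I-map of an ordering, which is used in order-based learning of Bayesian networks (Raskutti and Uhler, 2018).

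The difficult direction is to rule out cancellation in (3), since the nonzero entries of $\Sigma$ are algebraically dependent. We continue the model to unstable drift matrices with $M_{uu}+M_{vv}=0$ along chosen paths of $\mathcal B$. There the covariances along the paths become free parameters, and all edge weights but one can be set to zero.

**Corollary 1 (DAG comparability).** *Let $\mathcal G,\mathcal H$ be DAGs and let $<$ be any topological order of $\mathcal H$.*

1. *$\mathcal M(\mathcal G)\subseteq\mathcal M(\mathcal H)$ if and only if $\mathcal G^<$ is a subgraph of $\mathcal H$.*
2. *This can be decided in time $O(n^6)$.*
3. *Under inclusion, the skeleton of $\mathcal G$ is contained in that of $\mathcal H$. The skeletons are then equal if and only if the models are equal.*

Unlike equivalence, inclusion is not determined by induced subgraphs of bounded size.

**Example 2.** For $n\ge3$, let $\mathcal G$ be the path $n\to\cdots\to1$. Let $\mathcal H$ be the complete DAG on $1<\dots<n$ without $1\to n$. The missing pair is forced by (F1), so inclusion fails. In any proper induced subgraph of $\mathcal G$ containing $1$ and $n$, these vertices lie in different components, so the pair is not forced. Hence inclusion holds on every proper subset of the vertices.

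## 4 The poset of Lyapunov models

Let $\mathcal L_n$ be the set of DAG models on $n$ vertices, ordered by inclusion. One model *covers* another if it is strictly larger and no model lies strictly between them. The poset is *graded* if it has a rank function that increases by one along each covering relation.

A *Meek sequence* is a sequence of DAGs in which each step adds an edge or reverses a super-covered edge. The model can only grow along such a sequence.

### 4.1 General DAGs

For $n\ge4$, define

$$
\mathcal G_n:\ 1\to2\leftarrow3,\ \ 1\to i\ \ (i\ge4);\qquad
\mathcal H_n:\ 1\to2\to3,\ \ 1\to3,\ \ 1\to i\leftarrow3\ \ (i\ge4).
$$

These graphs have $n-1$ and $2n-3$ edges.

**Theorem 2 (Failure of Meek's property).** *For $n\ge4$, the following hold.*

1. *$\mathcal M(\mathcal G_n)\subsetneq\mathcal M(\mathcal H_n)$, and the only DAGs $\mathcal G$ with $\mathcal M(\mathcal G_n)\subseteq\mathcal M(\mathcal G)\subseteq\mathcal M(\mathcal H_n)$ are $\mathcal G_n$ and $\mathcal H_n$.*
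2. *There is no Meek sequence from $\mathcal G_n$ to $\mathcal H_n$.*
3. *$\mathcal L_n$ is not graded.*

The backward phase of greedy equivalence search deletes one edge at a time from a member of the current equivalence class, while keeping the true distribution in the model. For a generic covariance from $\mathcal G_n$, such a search cannot leave $\mathcal H_n$, which has $n-2$ more edges than the truth.

### 4.2 Restriction to a single source

The example uses the marginal independence of the sources $1$ and $3$. Without marginal independences, the obstruction disappears.

**Theorem 3 (Single-source DAGs).** *Suppose $\mathcal G$ has exactly one source.*

1. *A pair $k<j$ is forced if and only if $k\to j$ is an edge, or some backward edge $y\to x$ has $x\le j$ and $k\le y$.*
2. *For every DAG $\mathcal H$, we have $\mathcal M(\mathcal G)\subseteq\mathcal M(\mathcal H)$ if and only if there is a Meek sequence from $\mathcal G$ to $\mathcal H$.*

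## 5 An algorithm for structure learning

Call $\Sigma\in\mathcal M(\mathcal G)$ *faithful* to $\mathcal G$ if its off-diagonal support is exactly $\mathcal B$ and, under every order, the off-diagonal support of $L(\Sigma)$ is exactly $\mathcal G^<$. By Theorem 1, this excludes only the zeros of finitely many nonzero rational functions. It therefore holds for almost every stable $M\in\mathbb R^{\mathcal G}$.

Condition (F1) gives a test for sinks: within a connected ancestral set, a single zero in the last row of $L$ certifies that the last vertex has no child in the set.

> **Algorithm 1.** *Input:* $\Sigma$, $C$ and a bound $q$ on the in-degree.
>
> 1. Read $\mathcal B$ from the support of $\Sigma$. Set $\mathrm S=\mathrm V$ and let $\sigma$ be the empty list.
> 2. While the subgraph of $\mathcal B$ induced by $\mathrm S$ has a component $\mathrm K$ with $|\mathrm K|\ge q+2$:
>    - For each ordered $(q+2)$-tuple of distinct vertices of $\mathrm K$, take any order of $\mathrm K$ that ends with the tuple, and compute $L(\Sigma_{\mathrm K})$ using $C_{\mathrm K}$.
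>    - As soon as the last row has an off-diagonal zero, move the last vertex from $\mathrm S$ to the front of $\sigma$ and begin the next iteration.
> 3. List the remaining components of $\mathrm S$ consecutively, followed by $\sigma$. For each component in turn, choose the internal order that minimizes the number of nonzero off-diagonal entries in its columns of $L(\Sigma)$.
> 4. Return the DAG given by the support of $L(\Sigma)$ under the resulting order.

**Theorem 4 (Algorithm correctness).** *Suppose $\mathcal G$ has in-degree at most $q$ and $\Sigma$ is faithful to $\mathcal G$.*

1. *Algorithm 1 returns a DAG equivalent to $\mathcal G$ in $n^{q+O(1)}$ arithmetic operations.*
2. *Replace $\Sigma$ by the sample covariance of $N$ independent Gaussian observations, and treat entries of absolute value at most $N^{-1/3}$ as zero in all support tests. For fixed $\Sigma$, the output is equivalent to $\mathcal G$ with probability tending to one as $N\to\infty$.*

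## 6 Discussion

We have characterized inclusion between acyclic Lyapunov models with uncorrelated noise. The resulting poset is less regular than that of Bayesian networks, but comparability remains decidable in polynomial time and sparse graphs can still be learned efficiently.

Several questions remain. First, our proof uses acyclicity and diagonal noise, so feedback loops and correlated noise require further work. Second, it would be useful to describe all covering relations of $\mathcal L_n$, since these are the natural moves for a local search. Finally, high-dimensional guarantees for Algorithm 1 would need quantitative lower bounds on the forced entries of $L$.

## References

Améndola, C., Boege, T., Hollering, B. and Misra, P. (2025). Structural identifiability of graphical continuous Lyapunov models. arXiv:2510.04985.

Boege, T., Drton, M., Hollering, B., Lumpp, S., Misra, P. and Schkoda, D. (2025). Conditional independence in stationary distributions of diffusions. *Stochastic Process. Appl.*

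Chickering, D. M. (2002). Optimal structure identification with greedy search. *J. Mach. Learn. Res.* **3** 507–554.

Dettling, P., Drton, M. and Kolar, M. (2024). On the Lasso for graphical continuous Lyapunov models. *Proc. Mach. Learn. Res.* **236**.

Dettling, P., Homs, R., Améndola, C., Drton, M. and Hansen, N. R. (2023). Identifiability in continuous Lyapunov models. *SIAM J. Matrix Anal. Appl.* **44**.

Fitch, K. (2019). Learning directed graphical models from Gaussian data. Preprint.

Liu, J. W. H. (1990). The role of elimination trees in sparse factorization. *SIAM J. Matrix Anal. Appl.* **11** 134–172.

Meek, C. (1997). *Graphical Models: Selecting Causal and Statistical Models.* Ph.D. thesis, Carnegie Mellon University.

Raskutti, G. and Uhler, C. (2018). Learning directed acyclic graph models based on sparsest permutations. *Stat* **7** e183.

Recke, C. O. and Hansen, N. R. (2026). Identifiability and estimation in continuous Lyapunov models. arXiv:2603.17142.

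Sullivant, S., Talaska, K. and Draisma, J. (2010). Trek separation for Gaussian graphical models. *Ann. Statist.* **38** 1665–1685.

Varando, G. and Hansen, N. R. (2020). Graphical continuous Lyapunov models. In *Uncertainty in Artificial Intelligence*. arXiv:2005.10483.

## Appendix A. The triangular drift matrix

### A.1 Proof of Lemma 1

Let $U$ be the unit lower triangular matrix with rows $\kappa_a^{\mathsf T}$. Then $U\Sigma U^{\mathsf T}=\operatorname{diag}(\nu)$, so $U^{-1}$ has columns $\Sigma\kappa_b/\nu_b$. Hence $N$ is lower triangular if and only if $\kappa_a^{\mathsf T}N\Sigma\kappa_b=0$ for all $a<b$.

Since $\kappa_c$ is supported on $[c]$, we can rewrite (3) as

$$
\Delta=\sum_{c}\sum_{y>c}\frac{(M^{\mathsf T}\kappa_c)(y)}{\nu_c}\,\Sigma\big\{r_c^y\kappa_c^{\mathsf T}-\kappa_c(r_c^y)^{\mathsf T}\big\}.
$$

Fix $a<b$ and consider $\kappa_a^{\mathsf T}\Delta\Sigma\kappa_b$. Recall that $\Sigma r_c^y$ vanishes on $[c-1]$. The first term in braces can contribute only for $c=b$, and then $\kappa_a^{\mathsf T}\Sigma r_b^y=0$. The second contributes only for $c=a$, and then $(r_a^y)^{\mathsf T}\Sigma\kappa_b=(\Sigma\kappa_b)(y)$. Therefore

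$$
\kappa_a^{\mathsf T}\Delta\Sigma\kappa_b=-\sum_{y>a}(M^{\mathsf T}\kappa_a)(y)\,(\Sigma\kappa_b)(y)=-\kappa_a^{\mathsf T}M\Sigma\kappa_b,
$$

so $M+\Delta$ is lower triangular. It satisfies the stated equation because $\Delta\Sigma$ is skew-symmetric.

If $Z$ is the difference of two lower triangular solutions, then $UZ\Sigma U^{\mathsf T}=UZU^{-1}\operatorname{diag}(\nu)$ is both skew-symmetric and lower triangular. Hence $Z=0$. ∎

### A.2 Zero patterns

For the rest of Appendices A and B, fix $k<j$. By (3),

$$
\Delta_{jk}=\sum_{x<y}M_{xy}\,\psi_{xy}(\Sigma),\qquad
\psi_{xy}:=\sum_{a=x}^{y-1}\frac{\kappa_a(x)D_a^y}{\nu_a}, \tag{4}
$$

where

$$
D_a^y:=(\Sigma r_a^y)(j)\,\kappa_a(k)-(\Sigma\kappa_a)(j)\,r_a^y(k).
$$

For an undirected graph $\Phi$, a rational function is *nonzero on $\Phi$* if it does not vanish identically on the positive definite matrices supported on $\Phi$. These matrices form an open subset of a vector space, so a product of functions that are nonzero on $\Phi$ is nonzero on $\Phi$.

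**Lemma 2 (Minors and paths).** *Let $v\ge a$. All paths below are in $\Phi$.*

1. *$(\Sigma r_a^v)(u)$ is nonzero on $\Phi$ if and only if $u\ge a$ and an $a$-path joins $u$ and $v$.*
2. *$r_a^v(u)$ is nonzero on $\Phi$ if and only if $u=v$, or $u<a$ and an $a$-path joins $u$ and $v$.*
3. *For $k\le a<y<j$, the function $D_a^y$ is nonzero on $\Phi$ if and only if two disjoint $a$-paths join $\{j,k\}$ to $\{a,y\}$.*

*Proof.* We use the standard path expansion of minors; compare Sullivant, Talaska and Draisma (2010). The minor $\det\Sigma_{\mathrm I,\mathrm J}$ is nonzero on $\Phi$ exactly when disjoint paths with interiors in $\mathrm I\cap\mathrm J$ match $\mathrm I\setminus\mathrm J$ to $\mathrm J\setminus\mathrm I$. Indeed, a nonzero term is a bijection $\mathrm I\to\mathrm J$, and iterating it from $\mathrm I\setminus\mathrm J$ gives such paths. Conversely, setting all off-diagonal entries outside the paths to zero leaves exactly one term.

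By definition, $(\Sigma r_a^v)(u)=0$ for $u<a$, and $r_a^v(u)=e_v(u)$ for $u\ge a$. In the remaining cases, each quantity equals $\pm\det\Sigma_{\mathrm I,\mathrm J}/\det\Sigma_{[a-1]}$, with the following index sets.

| Quantity | $\mathrm I$ | $\mathrm J$ |
|---|---|---|
| $(\Sigma r_a^v)(u)$ | $[a-1]\cup\{v\}$ | $[a-1]\cup\{u\}$ |
| $r_a^v(u)$ | $([a-1]\cup\{v\})\setminus\{u\}$ | $[a-1]$ |
| $D_a^y$ | $([a]\cup\{y\})\setminus\{k\}$ | $[a-1]\cup\{j\}$ |

The first two rows are the Schur complement formula and Cramer's rule. For the third, append the column $e_k$ to $\Sigma_{[a]\cup\{y\},\,[a-1]\cup\{j\}}$. The Schur complement of $\Sigma_{[a-1]}$ in this matrix has determinant $-D_a^y$, and expanding along $e_k$ gives the claim. ∎

**Lemma 3 (No cancellation for free entries).** *The function $\psi_{xy}$ is nonzero on $\Phi$ in each of the following cases.*

1. *$y\le j$, and $\kappa_a(x)$ and $D_a^y$ are nonzero on $\Phi$ for some $x\le a<y$.*
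2. *$x\le j<y$, and each of $x,y,k$ is joined to $j$ by a $j$-path in $\Phi$.*

*Proof.* In the first case, take the largest such $a$. Later summands in (4) vanish. Earlier summands do not involve $\Sigma_{aa}$, and summand $a$ involves it only through $\nu_a$. So $\psi_{xy}$ is not constant in $\Sigma_{aa}$.

In the second case, the summands with $a>j$ vanish, and those with $a<j$ do not involve $\Sigma_{jj}$. Summand $j$ equals

$$
\kappa_j(x)\big\{(\Sigma r_j^y)(j)\,\kappa_j(k)/\nu_j-r_j^y(k)\big\}.
$$

Here only $\nu_j$ involves $\Sigma_{jj}$, and the coefficient of $1/\nu_j$ is nonzero by Lemma 2. ∎

## Appendix B. Proof of Theorem 1

### B.1 Unforced entries vanish

Suppose $L(\Sigma)_{jk}\ne0$ for some $\Sigma\in\mathcal M(\mathcal G)$, and that (F0) fails. By (4), there are an edge $y\to x$ and an index $x\le a<y$ with $\kappa_a(x)D_a^y\ne0$.

Apply Lemma 2 with $\Phi=\mathcal B$. It gives $x\in\mathrm T(a)$ and $j\ge a$, and either $k\le a$ or $k=y$. It also shows that each of $j,k$ is joined to $a$ or to $y$ by an $a$-path. By (1), each of $j,k$ therefore lies in $\mathrm T(a)$ or has a $\mathcal B$-neighbor there. There are three cases.

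- If $k=y$, then $\mathrm T(a)\subseteq\mathrm T(k)$, and (F2) holds.
- If $k\le a$ and $y\ge j$, then $k,x\in\mathrm T(a)\subseteq\mathrm T(j)$, and (F1) holds.
- If $k\le a$ and $y<j$, then Lemma 2(3) gives (F3).

### B.2 Local solutions of the Lyapunov equation

Write $M=\operatorname{diag}(d)+A$, where $A$ has zero diagonal. The matrix $M\Sigma+\Sigma M^{\mathsf T}$ is diagonal if and only if

$$
(d_u+d_v)\Sigma_{uv}+\sum_wA_{uw}\Sigma_{wv}+\sum_wA_{vw}\Sigma_{uw}=0\qquad(u\ne v). \tag{5}
$$

Let $\mathcal G_1$ be a subgraph of $\mathcal G$, and let $\mathcal B_1$ be an undirected graph such that (1) holds for $(\mathcal G_1,\mathcal B_1)$. Let $\mathcal S(\mathcal G_1,\mathcal B_1)$ be the set of solutions $(M,\Sigma)$ of (5) with $M\in\mathbb R^{\mathcal G_1}$ and $\Sigma\succ0$ supported on $\mathcal B_1$. We do not require $M$ to be stable.

For such supports, (5) holds automatically on the non-edges of $\mathcal B_1$. Each entry of $\Sigma$ in the two sums replaces $u$ or $v$ by a parent. By acyclicity, the entries $\Sigma_{uv}$ with $u\ne v$ and $d_u+d_v\ne0$ can therefore be computed recursively, as rational functions of $M$ and the remaining entries.

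Let $\mathcal F\subseteq\mathcal B_1$ be a forest on $\mathrm V$, with isolated vertices allowed. A *base point for $\mathcal F$* is a pair $(\operatorname{diag}(d^0),\Sigma^0)$ such that:

- $\Sigma^0\succ0$ has off-diagonal support exactly $\mathcal F$;
- every $d^0_v$ is nonzero;
- an edge $uv$ of $\mathcal B_1$ satisfies $d_u^0+d_v^0=0$ if and only if it belongs to $\mathcal F$.

**Lemma 4 (Local coordinates).** *Fix a base point for $\mathcal F$.*

1. *A neighborhood of the base point in $\mathcal S(\mathcal G_1,\mathcal B_1)$ is the graph of an analytic map on a ball. Its free coordinates are the edge weights $A$, the entries of $\Sigma$ on the diagonal and on $\mathcal F$, and one $d_v$ from each component of $\mathcal F$.*
2. *Let $uv\in\mathcal F$. Suppose $\mathcal G_1$ has a trek between $u$ and $v$ on which $d^0$ takes each of the values $d_u^0,d_v^0$ only once. Then $d_u+d_v\ne0$ on a dense open subset of this neighborhood.*

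*Proof.* Take as unknowns $t_{uv}=d_u+d_v$ for $uv\in\mathcal F$, and $\Sigma_{uv}$ for $uv\in\mathcal B_1\setminus\mathcal F$. Since $\mathcal F$ is a forest, these unknowns and the free coordinates form a linear coordinate system for $(M,\Sigma)$. At the base point, the Jacobian of (5) in the unknowns is diagonal. Its entries are $\Sigma^0_{uv}$ on $\mathcal F$ and $d_u^0+d_v^0$ elsewhere, all nonzero. The implicit function theorem gives the first claim.

For the second, by analyticity it suffices to find one point with $d_u+d_v\ne0$. Give the edges of the trek small nonzero weights, and set all other weights to zero. Let $w$ be the top of the trek.

The value $d_u$ differs from the other diagonal entries on the path from $w$ to $u$. So $M$ has a left eigenvector $\ell_u$ with eigenvalue $d_u$ whose support is exactly this path. Define $\ell_v$ likewise. The two supports meet only in $w$, and $M\Sigma+\Sigma M^{\mathsf T}$ is diagonal. Hence

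$$
(d_u+d_v)\,\ell_u^{\mathsf T}\Sigma\ell_v=\ell_u^{\mathsf T}(M\Sigma+\Sigma M^{\mathsf T})\ell_v=2d_w\Sigma_{ww}\,\ell_u(w)\ell_v(w)\ne0. \qquad∎
$$

### B.3 Isolating one backward edge

If (F0) holds, take a stable $M$ whose only nonzero edge weight is on $k\to j$. Then $L=M$, so $L_{jk}\ne0$. It remains to derive a contradiction from (F1), (F2) or (F3) under the following assumption, which we make from now on:

$$
k\to j\text{ is not an edge of }\mathcal G,\quad\text{and}\quad L_{jk}=0\text{ on }\mathcal M(\mathcal G). \tag{6}
$$

**Lemma 5 (Disjoint induced paths).** *Let $\mathcal F$ be a union of vertex-disjoint paths, each induced in $\mathcal B$. Edges of $\mathcal B$ between different paths are allowed. Let $d^0$ alternate between $\lambda_i$ and $-\lambda_i$ along the $i$th component of $\mathcal F$, where the $\lambda_i$ are distinct and positive.*

1. *$\Delta_{jk}$ vanishes on $\mathcal S(\mathcal G,\mathcal B)$ near every base point $(\operatorname{diag}(d^0),\Sigma^0)$ for $\mathcal F$.*
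2. *For every backward edge $y\to x$, the function $\psi_{xy}$ vanishes on $\mathcal F$.*

*Proof.* First consider the points of $\mathcal S(\mathcal G,\mathcal B)$ at which $d_u+d_v\ne0$ for every edge of $\mathcal B$. At these points $\Sigma$, and hence $\Delta_{jk}$, is given by a rational function of $M$ and the diagonal of $\Sigma$.

When $M$ is near $-I$ and the diagonal entries of $\Sigma$ are near one, $C':=-(M\Sigma+\Sigma M^{\mathsf T})$ is diagonal and positive. Choose a diagonal $R$ with $RC'R=C$. Then $R\Sigma R\in\mathcal M(\mathcal G)$ and $L(R\Sigma R)=R(M+\Delta)R^{-1}$. By (6), the rational function vanishes on an open set, hence identically. So $\Delta_{jk}=0$ at all the points considered.

Because the paths are induced, $d^0$ satisfies the conditions for a base point, and vertices adjacent in $\mathcal B$ have different values of $d^0$. Thus Lemma 4(2) applies to every edge of $\mathcal F$, with any trek. The points considered above are therefore dense near the base point, and the first claim follows by continuity.

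For the second claim, set $A_{xy}=\varepsilon$ and all other weights to zero, and keep the remaining free coordinates at their base values. By (4), $\varepsilon\,\psi_{xy}(\Sigma_\varepsilon)=0$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\psi_{xy}(\Sigma^0)=0$. ∎

In some cases we also need to connect two paths and attach $y$ as a leaf.

**Lemma 6 (Connected paths).** *Let $y\to x$ with $x\in\mathrm T(a)$ and $y>a$. Let $\mathrm P,\mathrm Q$ be disjoint induced paths of $\mathcal B$ that avoid $y$, where $\mathrm Q$ may be empty. Suppose that:*

- *$a\in\mathrm P$, and either $x\in\mathrm Q$, or $\mathrm Q$ is empty and $x\in\mathrm P$;*
- *each vertex of $\mathrm P\cup\mathrm Q$ either lies in $\mathrm T(a)$ or has no descendant in $\mathrm T(a)$.*

*Then $\psi_{xy}$ vanishes on the graph $\mathrm P\cup\mathrm Q\cup\Gamma\cup\{xy\}$ for some $\mathcal B$-path $\Gamma$ within $\mathrm T(a)$ from $\mathrm P$ to $\mathrm Q$. If $\mathrm Q$ is empty, so is $\Gamma$.*

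*Proof.* **Step 1: choosing $\Gamma$.** If $\mathrm Q$ is empty, let $\mathcal G_0$ have no edges. Otherwise choose a shortest path $\Gamma=(c_0,\dots,c_m)$ within $\mathrm T(a)$ from $\mathrm P$ to $\mathrm Q$, and treks $\tau_i$ between $c_{i-1}$ and $c_i$. Among all such choices, minimize the total length of the treks.

Every vertex of a trek has a descendant in $\mathrm T(a)$, so any vertex of $\mathrm P\cup\mathrm Q$ on a trek lies in $\mathrm T(a)$. A vertex of $\mathrm P$ on $\tau_i$ is $\mathcal B$-adjacent to $c_i$. Minimality of $m$ forces $i=1$, and minimality of the total length forces this vertex to be $c_0$. Likewise, the treks meet $\mathrm Q$ only in $c_m$. Since $\Gamma$ is induced, $\tau_i$ meets $\Gamma$ only in its own endpoints.

Suppose $y$ lies on $\tau_i$. By (1), $x\in\mathrm Q$ is adjacent to $c_{i-1}$, so $i=m$. Replace the part of $\tau_m$ beyond $y$ by the edge $y\to x$, and replace $c_m$ by $x$. This gives a trek and does not increase the total length.

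Let $\mathcal G_0$ be the union of the treks. We have arranged that either $y\to x$ belongs to $\mathcal G_0$, or $y$ is isolated in $\mathcal G_0$. Put $\mathcal G_1:=\mathcal G_0\cup\{y\to x\}$.

**Step 2: the support pattern.** Let $\mathcal F_0:=\mathrm P\cup\mathrm Q$, and let $\mathrm W$ be the vertex set of the tree $\mathcal F_1:=\mathrm P\cup\mathrm Q\cup\Gamma$. Join two distinct vertices in $\mathcal B_1$ if they have $\mathcal G_1$-ancestors that are equal or adjacent in $\mathcal F_0$. Then $\mathcal F_1\subseteq\mathcal B_1\subseteq\mathcal B$, and (1) holds for $(\mathcal G_1,\mathcal B_1)$. We claim:

- **(a)** If $uv\in\mathcal F_0$, then no $\mathcal G_1$-parent of $u$ is equal or $\mathcal B_1$-adjacent to $v$.
- **(b)** Vertices of $\mathrm W$ that are adjacent in $\mathcal B_1$ have distance at most two in $\mathcal F_1$.

We first verify both claims with $\mathcal G_0$ in place of $\mathcal G_1$. Recall that each of $\mathrm P,\mathrm Q$ has at most one vertex that is not isolated in $\mathcal G_0$.

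If (a) failed, $u$ would be that vertex and $v$ would be isolated. A proper ancestor of $u$ would then be equal or $\mathcal F_0$-adjacent to $v$. It would be a second non-isolated vertex on the same path, which is impossible.

For (b), two vertices of $\mathrm W$ with a common ancestor both lie on $\Gamma$, and they are consecutive because $\Gamma$ is induced. Suppose instead that their ancestors are adjacent in $\mathcal F_0$. One of these ancestors is isolated, so it is its own only descendant. The only descendants of the other in $\mathrm W$ are itself and possibly its neighbor on $\Gamma$. This proves (b).

If $y$ is isolated in $\mathcal G_0$, adding $y\to x$ changes no adjacency among the other vertices. It makes $y$ adjacent only to the descendants of $x$, and none of these is an $\mathcal F_0$-neighbor of $x$. So both claims hold for $\mathcal G_1$.

**Step 3: a rational family.** By (a), on each edge of $\mathcal F_0$ equation (5) reduces to $(d_u+d_v)\Sigma_{uv}=0$. Let $\mathcal R$ consist of the points of $\mathcal S(\mathcal G_1,\mathcal B_1)$ with $d_u+d_v=0$ on $\mathcal F_0$ and $d_u+d_v\ne0$ on $\mathcal B_1\setminus\mathcal F_0$.

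On $\mathcal R$, the matrix $\Sigma$ is a rational function of the weights $A$, a vector $d$ alternating along $\mathcal F_0$, and the entries of $\Sigma$ on the diagonal and on $\mathcal F_0$. These parameters range over an open subset of a vector space. This subset contains the base points for $\mathcal F_0$ from Lemma 5, and $\mathcal R\subseteq\mathcal S(\mathcal G,\mathcal B)$. By Lemma 5(1), $\Delta_{jk}$ vanishes on a nonempty open set of parameters. By rationality, it vanishes on all of $\mathcal R$.

**Step 4: freeing the entries on $\Gamma$.** Let $d^1$ alternate between $1$ and $-1$ on the tree $\mathcal F_1$, and take distinct values greater than one outside $\mathrm W$. Take any $\Sigma^1\succ0$ with off-diagonal support exactly $\mathcal F_1$. By (b), $(\operatorname{diag}(d^1),\Sigma^1)$ is a base point for $\mathcal F_1$ in $\mathcal S(\mathcal G_1,\mathcal B_1)$.

Near this point, $\Sigma_{uv}\ne0$ on $\mathcal F_0$, so $d_u+d_v=0$ there by Step 3. The interiors of the treks $\tau_i$ avoid $\mathrm W$, so Lemma 4(2) applies to every edge of $\Gamma$. Hence $\mathcal R$ is dense near the base point, and $\Delta_{jk}$ vanishes on a neighborhood of it in $\mathcal S(\mathcal G_1,\mathcal B_1)$.

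For small $\varepsilon\ne0$, direct substitution in (5) shows that this neighborhood contains

$$
M=\operatorname{diag}(d^1)+\varepsilon e_xe_y^{\mathsf T},\qquad
\Sigma=\Sigma^1-\frac{\varepsilon\,\Sigma^1_{yy}}{d_x^1+d_y^1}\,(e_xe_y^{\mathsf T}+e_ye_x^{\mathsf T}).
$$

By (4), $\psi_{xy}(\Sigma)=0$. This holds for every $\Sigma^1$ and all sufficiently small $\Sigma_{xy}\ne0$. By rationality, $\psi_{xy}$ vanishes on $\mathcal F_1\cup\{xy\}$. ∎

### B.4 Forced entries do not vanish

We use the following consequence of (1). If $t$ has a child $x<t$, then every vertex of $\mathrm T(t)\setminus\{t\}$ is joined to $x$ by a $\mathcal B$-path within $[t-1]$. To see this, take a path to $t$ and redirect its last edge to $x$.

**Case 1: (F1) holds with $y=j$.** Let $x<j$ be a child of $j$. Let $\mathrm P$ be a shortest path from $k$ to $x$ within $[j-1]$, and let $a=\max\mathrm P$. On $\mathrm P$, the vertex $j$ is isolated, so $D_a^y=\Sigma_{jj}\kappa_a(k)$. By Lemma 2, $\kappa_a(k)$ and $\kappa_a(x)$ are nonzero on $\mathrm P$. Lemma 3(1) then contradicts Lemma 5(2).

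**Case 2: (F1) holds with $y>j$.** Let $x\in\mathrm T(j)$ be a child of $y$. Let $\mathrm P$ be a shortest path from $k$ to $j$ within $\mathrm T(j)$. Let $\mathrm Q$ be empty if $x\in\mathrm P$, and let $\mathrm Q=\{x\}$ otherwise. Apply Lemma 6 with $a=j$. In the resulting graph, each of $x,y,k$ is joined to $j$ by a $j$-path. This contradicts Lemma 3(2).

**Case 3: (F2) holds.** Put $y=k$ and let $x<k$ be a child of $k$. By (1) and the observation above, there is a $k$-path from $j$ to $x$. Let $\mathrm P$ be a shortest one, and let $a=\max(\mathrm P\setminus\{j\})$, so that $x\le a<k$. Then $D_a^y=-(\Sigma\kappa_a)(j)$ and $\kappa_a(x)$ are nonzero on $\mathrm P$. Lemma 3(1) contradicts Lemma 5(2).

**Case 4: (F3) holds and (F1) fails.** Let $x\in\mathrm T(a)$ be a child of $y$. Let $\mathrm P$ and $\mathrm Q'$ be the disjoint $a$-paths ending at $a$ and $y$. By taking shortcuts, we may assume that each is induced.

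If $x\in\mathrm P$, then $\kappa_a(x)$ and $D_a^y$ are nonzero on $\mathrm P\cup\mathrm Q'$. Again Lemma 3(1) contradicts Lemma 5(2).

Suppose $x\notin\mathrm P$. By (1), the predecessor of $y$ on $\mathrm Q'$ is equal or adjacent to $x$. Hence $(\mathrm Q'\setminus\{y\})\cup\{x\}$ contains an induced path $\mathrm Q$ from the start of $\mathrm Q'$ to $x$. It is disjoint from $\mathrm P$, and all vertices of $\mathrm P\cup\mathrm Q$ except $j$ lie in $\mathrm T(a)$. In particular, $k\in\mathrm T(a)\subseteq\mathrm T(j)$.

The vertex $j$ has no descendant in $\mathrm T(a)$. Otherwise a directed path from $j$ would contain an edge $y'\to x'$ with $x'<j\le y'$. Then $x'\in\mathrm T(j)$, and (F1) would hold.

Lemma 6 therefore applies. In the resulting graph, $\mathrm P$ and $\mathrm Q\cup\{xy\}$ are disjoint $a$-paths from $\{j,k\}$ to $\{a,y\}$. Moreover, $x$ is joined to $a$ by an $a$-path through $\Gamma$. This contradicts Lemmas 2 and 3(1), and completes the proof of Theorem 1. ∎

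## Appendix C. Proofs of the poset results

### C.1 Proof of Corollary 1

Part 1 follows from Theorem 1 and Section 3.1. For part 2, compute $\mathcal B$ and the sets $\mathrm T(a)$. Each of the $O(n^4)$ instances of (F3) is then a vertex-disjoint path problem, solved by two flow augmentations in time $O(n^2)$.

For part 3, every pair adjacent in $\mathcal G$ is forced, by (F0) or (F1). So the skeletons are nested, and equal models have equal skeletons.

Conversely, suppose inclusion holds and the skeletons are equal. Map each stable $M\in\mathbb R^{\mathcal G}$ to the drift in $\mathbb R^{\mathcal H}$ with the same covariance. By Lemma 1, this map is continuous and injective. The two spaces have the same dimension, so its image is open by invariance of domain.

Under a topological order of $\mathcal G$, the entries of $L$ at the non-edges of $\mathcal G$ are rational functions on $\mathbb R^{\mathcal H}$. They vanish on this open image, hence identically. Thus $\mathcal M(\mathcal H)\subseteq\mathcal M(\mathcal G)$. ∎

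### C.2 Proof of Theorem 2

Use the natural order. The only backward edge of $\mathcal G_n$ is $3\to2$, and $2$ is the only $\mathcal B$-neighbor of $3$. Condition (F1) forces exactly the pairs within $\{1,2,3\}$, and (F2) forces exactly the pairs $3<i$. Condition (F3) would require $a=2$ and $y=3$, but every path from another vertex to $3$ contains $2$. Hence $\mathcal G_n^<=\mathcal H_n$, and Corollary 1 gives the strict inclusion.

Now let $\mathcal M(\mathcal G_n)\subseteq\mathcal M(\mathcal G)\subseteq\mathcal M(\mathcal H_n)$. The skeleton of $\mathcal G$ lies between the two skeletons, so $\mathrm T(t)=[t]$ for every $t$. No pair $2<i$ with $i\ge4$ is forced for $\mathcal G$.

If $\mathcal G$ has no backward edge, then it contains $\mathcal G_n^<$, so $\mathcal G=\mathcal H_n$. Otherwise, consider the tail of a backward edge.

- A tail $i\ge4$ would force $2<i$ by (F1).
- The tail $2$ would force $2<4$ by (F2).

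Thus every backward edge has tail $3$. If $3$ were adjacent to $1$ or to some $i\ge4$, then $(4,1,3)$ or $(i,3)$ would be a $2$-path. Together with the one-vertex path at $2$, it would force $2<4$ or $2<i$ by (F3). So $\mathcal G$ has the skeleton of $\mathcal G_n$, and its only backward edge is $3\to2$. That is, $\mathcal G=\mathcal G_n$.

A Meek sequence from $\mathcal G_n$ to $\mathcal H_n$ would contain a DAG with exactly $n$ edges. Since $n-1<n<2n-3$, part 1 excludes this.

By Corollary 1(3), adding one edge is always a covering relation. So there is a chain of $2n-3$ covering relations from the empty graph to $\mathcal H_n$. There is also a chain of length $n$, through $\mathcal G_n$. These lengths differ, so $\mathcal L_n$ is not graded. ∎

### C.3 Proof of Theorem 3

Here $\mathcal B$ is complete and $\mathrm T(a)=[a]$. Each of (F1)–(F3) provides a backward edge $y\to x$ with $x\le j$ and $k\le y$. Conversely, such an edge gives (F1) if $y\ge j$, and (F2) if $y=k$. If $k<y<j$, it gives (F3) with $a=\max(k,x)$, by joining $k$ to $a$ and $j$ to $y$ directly. This proves part 1.

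For part 2, a Meek sequence implies inclusion. Conversely, assume inclusion and fix a topological order $<$ of $\mathcal H$. Take the union of the real intervals $[x,y]$ over the backward edges of $\mathcal G$, and call its connected components *blocks*. By part 1, the pair $k<j$ is forced whenever $[k,j]$ meets a block.

Every backward edge lies within a block. So $\mathcal G$ has a topological order that differs from $<$ only within blocks. Orient the skeleton of $\mathcal G^<$ by this order. The resulting DAG is obtained from $\mathcal G$ by adding edges.

Now sort each block by swapping consecutive vertices $u,v$. At each swap, both are adjacent to all other vertices, and every vertex before them is adjacent to every vertex after them. Hence the edge being reversed is super-covered. Sorting ends at $\mathcal G^<$, and further edge additions give $\mathcal H$ by Corollary 1. ∎

## Appendix D. Proof of Theorem 4

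We show by induction that $\mathrm S$ remains ancestral and that $\sigma$ is the final segment of a topological order of $\mathcal G$.

A component $\mathrm K$ of an ancestral set is ancestral. Extend an order of $\mathrm K$ by placing all other vertices after it. Then $L(\Sigma_{\mathrm K})$ is the leading block of $L(\Sigma)$, and $\mathrm T(j)=\mathrm K$ for the last vertex $j$ of $\mathrm K$. If row $j$ of this block has an off-diagonal zero, faithfulness and (F1) show that $j$ has no child in $\mathrm K$. It then has no child in $\mathrm S$, so removing it preserves the invariant.

Such a zero is always found. Consider the tuple formed by the last $q+2$ vertices in a topological order of $\mathrm K$. Its last vertex $j$ has a non-parent $k$ among the other $q+1$. No vertex of the tuple has an earlier child, and no vertex outside $\mathrm K$ has a child in $\mathrm K$. So (F0)–(F3) all fail for this pair.

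In step 3, every backward edge lies inside one component of $\mathrm S$, and $\Sigma_{\mathrm S}$ is block diagonal over these components. For a backward edge in $\mathrm K$, the vectors $\kappa_a$ and $r_a^y$ in (3) are supported on $\mathrm K$ and depend only on its internal order. This order therefore affects only the columns indexed by $\mathrm K$.

Consequently, step 3 minimizes the total number of edges over all choices of internal orders. One such choice is topological and yields $\mathcal G$. The output $\mathcal H=\mathcal G^<$ thus has at most as many edges as $\mathcal G$, and it satisfies $\mathcal M(\mathcal G)\subseteq\mathcal M(\mathcal H)$. By Corollary 1(3), it is equivalent to $\mathcal G$.

Step 2 computes $L$ at most $n\cdot n^{q+2}$ times. Each component in step 3 has at most $q+1$ vertices, so that step computes $L$ at most $n\cdot n^{q+1}$ times. Each computation takes polynomially many operations, which proves part 1.

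For part 2, every quantity tested belongs to a fixed finite collection of smooth functions of $\Sigma$. Their sample versions have error $O_p(N^{-1/2})$. Thresholding at $N^{-1/3}$ therefore classifies all of them correctly with probability tending to one. ∎
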